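# The pole-shifting threshold for persistently excited linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $\dot x=Ax+\alpha(t)bu$, where $(A,b)$ is controllable and the unknown gain $\alpha(t)\in[0,1]$ has integral at least $\mu$ on every interval of length $T$. We prove that there is a number $\rho_n$, depending only on the dimension, such that constant linear feedback achieves arbitrary decay rates if $\mu/T>\rho_n$ and does not if $\mu/T<\rho_n$. We compute $\rho_2=0.2178\ldots$ exactly and show that $1/n\le 1-\rho_n\le 2\pi/n$. This proves a conjecture of Chitour and Sigalotti and answers their questions about the threshold. The obstruction persists for every multi-input system that is not fully actuated. For $n\ge3$ it also persists for Lipschitz gains, in contrast with the planar case. It disappears almost surely for every nonzero stationary ergodic gain.

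## 1. Introduction

We study
$$\dot x=(A-\alpha(t)BK)x,\qquad x\in\mathbb R^n, \tag{1}$$
where $K$ is a constant feedback matrix and $\alpha:[0,\infty)\to[0,1]$ is an unknown measurable signal. For $0<\mu\le T$, let $\mathcal G(T,\mu)$ be the class of *persistently exciting* signals:
$$\int_t^{t+T}\alpha(s)\,ds\ge\mu\qquad(t\ge0).$$
Let $\mathcal D(T,\mu,L)$ consist of its $L$-Lipschitz members. Write $\Phi_\alpha$ for the fundamental matrix of (1). The rate of convergence of $K$ over a class $\mathcal A$ is
$$\operatorname{rc}(K)=-\sup_{\alpha\in\mathcal A}\ \limsup_{t\to\infty}\frac1t\log\|\Phi_\alpha(t)\|.$$

We say that *pole shifting holds over $\mathcal A$* if $\sup_K\operatorname{rc}(K)=+\infty$. For the single signal $\alpha\equiv1$, this is equivalent to controllability. If pole shifting fails, then for large $\lambda$ no constant linear feedback stabilizes $(A+\lambda I,B)$ over $\mathcal A$.

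### Previous results

Following [3], Chitour and Sigalotti [5] proved that a controllable single-input pair is stabilizable over every $\mathcal G(T,\mu)$ if the spectrum of $A$ lies in the closed left half-plane. They also showed that single-input pole shifting holds when $\mu/T$ is close to $1$, and that **for $n=2$** it fails when $\mu/T$ is small [5, §4].

In [5, §5] they conjectured that this failure occurs in every dimension $n>2$. They asked whether the critical ratio depends on $A$ and $T$, how it behaves as $n\to\infty$, and whether a Lipschitz bound on $\alpha$ restores pole shifting.

Mazanti, Chitour and Sigalotti [9] answered the last question positively for $n=2$. Chitour, Colonius and Sigalotti [4] related maximal rates of convergence and divergence. They described the pole-shifting problem for $n\geq3$ and for several inputs as "widely open". Colonius and Mazanti [6] recovered arbitrary decay rates almost surely, for on–off signals generated by a finite-state semi-Markov process. To my knowledge, the deterministic questions have otherwise remained open.

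### New results

Let $J=J_n$ be the matrix with ones on the superdiagonal and zeros elsewhere. Call $\theta\ge0$ *admissible* if there are a row vector $K$ and a norm on $\mathbb R^n$ such that
$$\|e^{tJ}\|\le e^{\theta t},\qquad \|e^{t(J-e_nK)}\|\le e^{-t}\qquad(t\ge0). \tag{2}$$
Let $\theta_n$ be the infimum of the admissible numbers, and put $\rho_n=\theta_n/(1+\theta_n)$.

**Theorem 1 (universal threshold).** *Let $(A,b)$ be any controllable single-input pair in dimension $n$. Pole shifting over $\mathcal G(T,\mu)$ holds if $\mu/T>\rho_n$ and fails if $\mu/T<\rho_n$. Moreover, $\rho_1=0$,*
$$\rho_2=\frac{W}{1+W}=0.2178\ldots,\qquad\text{where } We^W=e^{-1},$$
*and for every $n\ge2$,*
$$\max\Big\{\rho_2,\ \frac{1-\sin(\pi/n)}{1+\sin(\pi/n)}\Big\}\le\rho_n\le1-\frac1n .$$
*In particular, $1/n\le1-\rho_n\le2\pi/n$.*

Thus the fraction of actuation that can be lost is of exact order $1/n$. By [4], the maximal rate of divergence of $(A,b)$ equals the maximal rate of convergence of $(-A,-b)$. So $\rho_n$ is also the threshold for arbitrarily fast destabilization.

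The *controllability index* of a controllable pair is the least $d$ such that $[B,AB,\dots,A^{d-1}B]$ has rank $n$.

**Theorem 2 (several inputs).** *If $(A,B)$ has controllability index $d$, pole shifting over $\mathcal G(T,\mu)$ holds whenever $\mu/T>1-1/d$. For each $n\ge2$ there is $\varepsilon_n>0$ such that it fails whenever $\operatorname{rank}B<n$ and $\mu/T<\varepsilon_n$. Hence pole shifting holds for all $(T,\mu)$ if and only if $\operatorname{rank}B=n$.*

**Theorem 3 (Lipschitz signals).** *Let $n\ge3$, let $(A,b)$ be a controllable single-input pair, and let $T,L>0$. For all sufficiently small $\mu>0$, pole shifting fails over $\mathcal D(T,\mu,L)$.*

**Theorem 4 (stationary signals).** *Let $(\vartheta_t)$ be a measurable, measure-preserving, ergodic semiflow on a probability space. Let $\alpha(t)=a(\vartheta_t\omega)$, where $a$ is measurable, $0\le a\le1$, and $\mathbb P(a>0)>0$. If $(A,B)$ is controllable, then for every $r$ there is $K$ such that the top Lyapunov exponent of (1) is almost surely at most $-r$.*

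Theorem 4 contains the main theorem of [6]: apply it to each subsystem, using the suspension of the Markov shift of [6] under the holding time.

We do not decide the boundary case $\mu/T=\rho_n$, and we do not obtain a closed form for $\rho_n$ when $n\ge3$.

The main difficulty in the negative results is that they concern all feedbacks, whose poles may escape to infinity on unrelated scales. The key estimate is Proposition 9. It joins any two pieces of signal into a periodic signal, at a cost polynomial in one chosen scale, however large the feedback is.

## 2. Preliminaries and sufficiency

Norms are Euclidean unless stated otherwise, and $\operatorname{spr}$ denotes spectral radius.

For any norm, the logarithmic norm $\Lambda(X)=\lim_{h\downarrow0}(\|I+hX\|-1)/h$ is convex and $1$-Lipschitz. One has $\Lambda(X)\le c$ if and only if $\|e^{tX}\|\le e^{ct}$ for all $t\geq0$. The fundamental matrix of $\dot x=X(t)x$ has norm at most $\exp\int_0^t\Lambda(X(s))\,ds$; see [7].

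We use the Berger–Wang theorem [1]: for a bounded set $\Sigma$ of $n\times n$ matrices,
$$\lim_{N\to\infty}\sup_{X_i\in\Sigma}\|X_N\cdots X_1\|^{1/N}
=\limsup_{N\to\infty}\sup_{X_i\in\Sigma}\operatorname{spr}(X_N\cdots X_1)^{1/N}. \tag{3}$$
We also use the device of Rota and Strang [10] of defining a norm as a supremum over trajectories.

### Scaling

Let $(A,B)$ be controllable. After discarding redundant inputs and changing state and input coordinates, Brunovský's theorem [2] gives
$$A=J+BF,\qquad J=\bigoplus_iJ_{d_i},\qquad B=\bigoplus_ie_{d_i},\qquad \max_i d_i=d.$$
For one input this is the companion form, with $b=e_n$. As in [3, 5], put $D_\nu=\bigoplus_i\operatorname{diag}(\nu^{d_i-1},\dots,\nu,1)$. Then $D_\nu x(t/\nu)$ solves (1) with signal $\alpha(t/\nu)$ and matrices
$$A_\nu=J+\nu^{-1}BFD_\nu^{-1},\qquad K_\nu=\nu^{-1}KD_\nu^{-1}. \tag{4}$$
This multiplies $T$ and $\mu$ by $\nu$, and divides eigenvalues, rates and Lipschitz constants by $\nu$. The map $K\mapsto K_\nu$ is bijective, and $A_\nu=J+O(1/\nu)$ as $\nu\to\infty$.

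**Lemma 5.** *There are a feedback $K^0$ and a norm such that $\Lambda(J-gBK^0)\le d-1$ for all $g\ge0$, and $\Lambda(J-gBK^0)\le-1$ for all $g\ge1$.*

*Proof.* Consider one block, of size $d_i$. Let $U$ have all entries above the diagonal equal to $2$ and all other entries zero, and let $v=(1,\dots,1)^\top$. (This is the classical Laguerre realization.) The pair $(U,v)$ is controllable and $U$ is nilpotent, so $(U,v)$ is similar to $(J_{d_i},e_{d_i})$. The symmetric part of $U-gvv^\top$ is $(1-g)vv^\top-I$, and $|v|^2=d_i$. Take the orthogonal sum of the blocks. ∎

In particular, $\theta_n\le n-1$. Hence $\rho_n\le1-1/n$ and $\rho_1=0$.

**Sufficiency in Theorems 1 and 2.** Suppose that $\Lambda(J)\le\theta$ and $\Lambda(J-B\bar K)\le-1$ in some norm. By convexity,
$$\Lambda(A_\nu-aB\bar K)\le\theta-(1+\theta)a+O(1/\nu)\qquad(0\le a\le1).$$
Choose $K$ with $K_\nu=\bar K$. Every signal in $\mathcal G(T,\mu)$ has lower asymptotic mean at least $\mu/T$, so
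$$\operatorname{rc}(K)\ge\nu\big((1+\theta)\mu/T-\theta\big)-O(1).$$
This tends to infinity if $\mu/T>\theta/(1+\theta)$. Use (2) for Theorem 1 and Lemma 5 for Theorem 2. ∎

We will also need an interpolation fact.

**Lemma 6.** *There are $C_n,\delta_n>0$ with the following property. If $X$ is a real $n\times n$ matrix with $\operatorname{spr}X\le\delta_n$, then each $X^i$, $0\le i<n$, is a linear combination of the matrices $e^{lX/n}$, $0\le l<n$, with coefficients of total absolute value at most $C_n$.*

*Proof.* By Cayley–Hamilton, $e^{tX}=\sum_{i<n}f_i(t)X^i$, where $\sum f_i(t)s^i$ is the remainder of $e^{ts}$ modulo the characteristic polynomial. The $f_i(t)$ depend continuously on that polynomial. For the polynomial $s^n$ they equal $t^i/i!$, and the matrix $(f_i(l/n))_{l,i}$ is invertible by Vandermonde's formula. Its inverse stays bounded for nearby polynomials. ∎

## 3. The constants $\rho_n$

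In this section $b=e_n$ and $M=J-bK$. Elementary calculus gives
$$\max_{t>1}\frac{\log(t-1)}t=W, \tag{5}$$
with the maximum at $t=1+1/W$.

**The bound $\theta_n\ge W$ for $n\ge2$.** Assume (2) and use its norm. Choose a unit vector $x\in\operatorname{span}(e_1,e_2)$ with $Kx=0$, and a functional $f$ with $f(x)=\|f\|=1$. Differentiating $f(e^{tM}x)\le e^{-t}$ at $0$ gives $f(Jx)=f(Mx)\le-1$. Since $J^2x=0$,
$$t-1\le-f(x+tJx)=-f(e^{tJ}x)\le e^{\theta t}.$$
By (5), $\theta\ge W$.

**The bound $\theta_2\le W$.** Let $k>1$ and choose $K$ so that $M$ has eigenvalues $-1$ and $-k$. The spectral projection for $-1$ is $\Pi x=f(x)v$, where
$$v=(1,-1)^\top,\qquad f(x)=\frac{kx_1+x_2}{k-1}.$$
Put $\theta=Wk/(k-1)$ and define the norm
$$|x|_*=\sup_{t\ge0}e^{-\theta t}|f(e^{tJ}x)|.$$
Clearly $\|e^{tJ}\|_*\le e^{\theta t}$. Since $f(e^{tJ}v)=1-tk/(k-1)$, (5) gives $|v|_*=1$. Therefore $\|\Pi\|_*\le1$. Finally,
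$$e^{tM}=e^{-t}\big[(1-e^{-(k-1)t})\Pi+e^{-(k-1)t}I\big],$$
so $\|e^{tM}\|_*\le e^{-t}$. Letting $k\to\infty$ gives $\theta_2=W$.

**The trigonometric bound.** It is trivial for $n=2$, so let $n\ge3$ and assume (2). The characteristic polynomial of $M$ is $p(s)=\prod_i(s+\lambda_i)$, with $\operatorname{Re}\lambda_i\ge1$.

For $0\le a\le1$, the matrix $J-abK$ has logarithmic norm at most $\theta$ and characteristic polynomial $(1-a)s^n+ap(s)$. Hence $p(s)/s^n$ is never a negative real number when $\operatorname{Re}s>\theta$.

In the open first quadrant define, with principal arguments,
$$\psi(s)=\sum_i\big(\arg s-\arg(s+\lambda_i)\big).$$
This function is continuous and tends to $0$ along horizontal rays. It omits the value $\pi$ when $\operatorname{Re}s>\theta$, so $\psi(s)<\pi$ there.

For real $\lambda_i$ we have $\arg(s+\lambda_i)\le\arg(s+1)$. For a conjugate pair $u\pm iv$, the two arguments add up to
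$$\arg\big((s+u)^2+v^2\big)\le2\arg(s+u)\le2\arg(s+1).$$
Thus $\psi(s)\ge n(\arg s-\arg(s+1))$. Take
$$s_0=\tfrac12\big(\csc(\pi/n)-1\big)+\tfrac i2\cot(\pi/n).$$
Then $s_0(\overline{s_0}+1)=\frac12\cot(\pi/n)\,(\cot(\pi/n)+i)$ has argument $\pi/n$. So $\psi(s_0)\ge\pi$, and therefore $\theta\ge\frac12(\csc(\pi/n)-1)$. This is the stated bound on $\rho_n$.

Of Theorem 1, only the failure of pole shifting below $\rho_n$ remains to be proved.

## 4. Estimates for arbitrary sequences of feedbacks

In Sections 4–6, $n\ge2$ and $(A,b)$ is a fixed pair in companion form. We are given feedbacks $K^{(j)}$ such that all eigenvalues of $A-bK^{(j)}$ have real part at most $-r_j$, where $r_j\to\infty$. We are also given scales $\nu_j\to\infty$, which will be specified in each application.

Let $A_j,K_j$ result from $A,K^{(j)}$ by (4) with $\nu=\nu_j$. Put
$$M_j=A_j-bK_j,\qquad T_j=\nu_jT,\qquad k_j=\max(1,|K_j|),\qquad c_j=K_j/k_j.$$
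Then $A_j\to J$. We pass to subsequences freely, and assume that $c_j\to c$ and that $1/k_j$ converges. Constants $C$ are independent of $j$.

Identify a row vector $(q_0,\dots,q_{n-1})$ with the polynomial $q(s)=\sum q_is^i$. The characteristic polynomials $\chi_j$ of $A_j$ and $p_j$ of $M_j$ then satisfy $p_j=\chi_j+K_j$.

A *block* is a measurable function $\alpha$ from a compact interval to $[0,1]$. Its *mass* is its integral. Its *matrix* is the transition matrix of $\dot x=(A_j-\alpha bK_j)x$ across the interval. When $L$ is given, a block is *regular* if it is $(L/\nu_j)$-Lipschitz and vanishes at both endpoints.

**Lemma 7.** *Suppose each $M_j$ has at least $m_0\ge1$ eigenvalues of modulus at least $1$, counted with multiplicity. Then $c(s)=s^{n-m}\tilde c(s)$, with $m\ge m_0$ and $\tilde c(0)\ne0$.*

*Proof.* The polynomials $p_j/k_j$ converge to $c(s)+\epsilon s^n$, where $\epsilon=\lim1/k_j$. This limit is nonzero, because $|c|=1$ if $\epsilon=0$. By Hurwitz's theorem it vanishes at $0$ to order at most $n-m_0$. ∎

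**Lemma 8.** *Let $c(s)=s^{n-m}\tilde c(s)$, with $\tilde c(0)\ne0$.*

1. *If $m\ge3$, there is $\sigma>0$ such that, for all small $a>0$, the matrix $J-abc$ has an eigenvalue with real part at least $\sigma a^{1/m}$.*
2. *If $m\ge2$, there are an integer $N$ and a Lipschitz function $\beta:[0,N]\to[0,1]$, vanishing at $0$ and $N$, such that the transition matrix of $\dot x=(J-\beta bc)x$ has spectral radius greater than $1$.*

*Proof.* As $a\downarrow0$, the roots of $s^m+a\tilde c(s)$, divided by $a^{1/m}$, tend to the roots of $s^m+\tilde c(0)$. One of these has positive real part if $m\ge3$, or if $m=2$ and $\tilde c(0)<0$. This proves part 1.

Transition matrices depend continuously on $\beta\in L^1$, so in part 2 it suffices to find a measurable $\beta$. A small constant works in the cases just treated.

There remains $m=2$ with $\tilde c(s)=\omega^2+us$ and $\omega>0$. The last two coordinates $(y,\dot y)$ form the quotient system
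$$\ddot y+\beta(\omega^2y+u\dot y)=0.$$
Take $\beta=\epsilon^2$ for time $\pi/(2\epsilon\omega)$. Then take $\beta=0$ for time $3/(\epsilon\omega)+O(1)$, making the total length an integer. In the coordinates $(y,\dot y/(\epsilon\omega))$, the transition matrix tends as $\epsilon\to0$ to
$$\begin{pmatrix}1&3\\0&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
This matrix has trace $-3$, hence spectral radius greater than $1$. ∎

For a fixed feedback, closing trajectories into periodic ones is a standard use of irreducibility; see [4, §3]. The next estimate is uniform along our sequence, although the limiting system may be reducible.

**Proposition 9 (two-block inequality).** *The following holds for all large $j$. Suppose $\operatorname{rc}(K^{(j)})>0$ over $\mathcal G(T,\mu_j)$. If two blocks have total length at most $T_j-6$ and total mass at least $\nu_j\mu_j$, then their matrices satisfy*
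$$\|X\|\,\|Y\|\le n\,\nu_j^{4n^2+6}. \tag{6}$$
*The same holds with $\mathcal D(T,\mu_j,L)$ in place of $\mathcal G(T,\mu_j)$, provided both blocks are regular.*

*Proof.* **Step 1: observability degenerates only polynomially.** Since $e_1^\top A_j^i=e_{i+1}^\top$ for $i<n$, the matrix with rows $c_jA_j^i$, $0\le i<n$, is $c_j(A_j)$. Its determinant is
$$\prod_{\chi_j(z)=0}c_j(z)=\prod_{\chi_j(z)=0}\frac{p_j(z)}{k_j}.$$
The roots $z$ of $\chi_j$ are $O(1/\nu_j)$, whereas the roots $\lambda$ of $p_j$ have modulus at least $r_j/\nu_j$. Thus $|z-\lambda|\ge|\lambda|/2$ for large $j$. Vieta's formulas give $k_j\le C\prod_\lambda\max(1,|\lambda|)$. Consequently,
$$\frac{|p_j(z)|}{k_j}\ge C^{-1}\prod_\lambda\min(1,|\lambda|)\ge C^{-1}\nu_j^{-n}.$$
The matrices $c_j(A_j)$ are bounded, so their inverses have norm at most $C\nu_j^{n^2}$. The controllability matrices of $(A_j,b)$ have bounded inverses. By Lemma 6, every real matrix $Z$ therefore satisfies
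$$\max_{t_1,t_2\in[0,1]}|c_je^{t_1A_j}Ze^{t_2A_j}b|\ge C^{-1}\nu_j^{-n^2}\|Z\|. \tag{7}$$

**Step 2: connectors.** Let $\phi(s)=\min(s,1-s)$ on $[0,1]$, and let $\epsilon_j=\nu_j^{-n^2-2}$. A *connector* is a block that is zero for a time $t_1\in[0,1]$, then equals $\epsilon\phi/k_j$ for one unit of time, and then is zero for a time $t_2\in[0,1]$. Here $\epsilon\in\{0,\epsilon_j\}$. Connectors have length at most $3$ and are regular for large $j$.

Fix $t_1,t_2$ and write $\Gamma_\epsilon$ for the matrix of the connector. Variation of constants gives, uniformly,
$$\operatorname{tr}\big(Z(\Gamma_0-\Gamma_\epsilon)\big)
=\epsilon\,c_je^{t_1A_j}\mathcal L_j(Z)e^{t_2A_j}b+O(\epsilon^2\|Z\|),$$
where
$$\mathcal L_j(Z)=\int_0^1\phi(s)e^{sA_j}Ze^{(1-s)A_j}\,ds.$$
Left and right multiplication by $J$ are commuting nilpotent operators. Hence $\mathcal L_j$ converges to $\frac14\mathrm{Id}$ plus a nilpotent operator, and $\mathcal L_j^{-1}$ is bounded for large $j$. By (7), for large $j$ and every $Z$, some connector matrix $\Gamma$ satisfies
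$$|\operatorname{tr}(Z\Gamma)|\ge\frac{\epsilon_j}2\big(C^{-1}\nu_j^{-n^2}-C\epsilon_j\big)\|Z\|\ge\nu_j^{-2n^2-3}\|Z\|. \tag{8}$$

**Step 3: closing the signal.** Choose unit vectors $u,v$ with $|u^\top X|=\|X\|$ and $|Yv|=\|Y\|$. Applying (8) to $Z=Yvu^\top X$ gives a connector matrix $\Gamma$ with
$$\|X\Gamma Y\|\ge\nu_j^{-2n^2-3}\|X\|\|Y\|.$$
Applying (8) to $Z=X\Gamma Y$ gives another, $\Gamma'$, with
$$|\operatorname{tr}(X\Gamma Y\Gamma')|\ge\nu_j^{-4n^2-6}\|X\|\|Y\|.$$
Repeat the corresponding four blocks periodically. The period is at most $T_j$, and the mass per period is at least $\nu_j\mu_j$. So this signal belongs to the rescaled class under consideration. Its monodromy matrix has spectral radius at most $1$, and hence trace of modulus at most $n$. ∎

## 5. End of the proof of Theorem 1

Suppose pole shifting holds over $\mathcal G(T,\rho T)$. We must show that $\rho\ge\rho_n$, and may assume $n\geq2$ and $\rho<1$.

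Choose $K^{(j)}$ with $\operatorname{rc}(K^{(j)})\ge j$. Since $\alpha\equiv1$ is allowed, Section 4 applies with $r_j=j$. Let $\nu_j$ be the **second largest** modulus of an eigenvalue of $A-bK^{(j)}$, counting multiplicities.

**Step 1: compactness.** Along a subsequence, either $K_j$ is bounded or $k_j\to\infty$. In the second case exactly one root of $p_j$ is unbounded, so it is real. Thus $p_j=(s+\ell_j)\pi_j$, with $\ell_j\to+\infty$ and $\pi_j$ monic with bounded coefficients. It follows that
$$K_j=\ell_j\pi_j+O(1),\qquad K_jb=\ell_j+O(1). \tag{9}$$
Hence $P_j=bK_j/(K_jb)$ is a bounded sequence of projections. The norms
$$\big(|P_jx|^2+|(I-P_j)x|^2\big)^{1/2}$$
are uniformly equivalent to the Euclidean norm. For the associated inner products, $bK_j$ is symmetric and positive semidefinite.

In either case, the forward transition matrices of the two systems
$$\dot x=(A_j-\alpha bK_j)x,\qquad \dot x=(J-\alpha bK_j)x \tag{10}$$
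over a time $t$ are bounded by $Ce^{Ct}$, uniformly in $j$ and $\alpha$. By variation of constants, their time-one matrices differ by $O(\|A_j-J\|)$, uniformly in $\alpha$.

Let $\mathcal S_j$ and $\mathcal S_j'$ be the closures of the sets of pairs $\big(\Phi_\alpha(1),\int_0^1\alpha\big)$ for the first and second system in (10). Here $\alpha$ ranges over all blocks on $[0,1]$. Along a subsequence, both sets converge in the Hausdorff metric to the same compact set $\mathcal S$.

For a finite word $w=((X_1,a_1),\dots,(X_N,a_N))$ in $\mathcal S$, define
$$a(w)=\frac1N\sum_i a_i,\qquad \gamma(w)=\frac1N\log\operatorname{spr}(X_N\cdots X_1)\in[-\infty,C].$$

**Step 2: some word has $\gamma(w)>0$.** At least two eigenvalues of $M_j$ have modulus at least $1$. Let $\beta$ be given by Lemma 7 and Lemma 8(2). For the block $\beta/k_j$, the generator is $A_j-\beta bc_j$, which tends to $J-\beta bc$. The limits of its unit-length pieces form the required word.

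**Step 3: mixing two words.** If $\gamma(w),\gamma(w')$ are finite and $\lambda\in[0,1]$, then
$$\lambda a(w)+(1-\lambda)a(w')>\rho
\quad\Longrightarrow\quad
\lambda\gamma(w)+(1-\lambda)\gamma(w')\le0. \tag{11}$$

To prove this, let $N,N'$ be the lengths of the words. Choose blocks of these lengths whose means tend to $a(w),a(w')$, and whose matrices $X^{(j)},Y^{(j)}$ tend to the products of the two words. Repeat them respectively
$$u_j=\lfloor\lambda(T_j-6)/N\rfloor\quad\text{and}\quad v_j=\lfloor(1-\lambda)(T_j-6)/N'\rfloor$$
times. For large $j$ the total mass exceeds $\rho T_j$. By (6),
$$\operatorname{spr}(X^{(j)})^{u_j}\operatorname{spr}(Y^{(j)})^{v_j}\le n\nu_j^{4n^2+6}.$$
Take logarithms, divide by $T_j=\nu_jT$, and let $j\to\infty$. This gives (11).

**Step 4: a separating line.** Fix $\rho<\rho'<\rho''<1$. By (11), every word with $\gamma(w)>0$ has $a(w)\le\rho$. Together with Step 2, this shows that
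$$\eta=\sup_{\gamma(w)>0}\frac{\gamma(w)}{\rho'-a(w)}$$
is finite and positive. We claim that every word satisfies
$$\gamma(w)\le\eta\,(\rho'-a(w)). \tag{12}$$
This is clear if $a(w)\le\rho'$ or $\gamma(w)=-\infty$. Otherwise take any $w'$ with $\gamma(w')>0$, and apply (11) to the mixture with mean $\rho'$. We obtain
$$\gamma(w)\le-(a(w)-\rho')\,\frac{\gamma(w')}{\rho'-a(w')}.$$
Optimizing over $w'$ proves (12).

**Step 5: construction of the norm.** By (12) and (3), there is $N$ such that every product of $N$ matrices from
$$\{e^{\eta(a-\rho'')}X:(X,a)\in\mathcal S\}$$
has norm at most $1/2$. Fix $j$ so large that the corresponding products from $\mathcal S_j'$ have norm at most $1$. For the second system in (10), and every measurable $\alpha$ with values in $[0,1]$, it follows that
$$\|\Phi_\alpha(t)\|\le C\exp\Big(\eta\int_0^t(\rho''-\alpha)\Big).$$
Therefore
$$|x|_*=\sup_{\alpha,\ t\ge0}\exp\Big(\eta\int_0^t(\alpha-\rho'')\Big)\,|\Phi_\alpha(t)x|$$
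is a norm. Prefixing a signal by an interval on which it equals $0$, or $1$, shows that
$$\|e^{tJ}\|_*\le e^{\eta\rho''t},\qquad \|e^{t(J-bK_j)}\|_*\le e^{-\eta(1-\rho'')t}.$$
Now rescale by (4) with $\nu=\eta(1-\rho'')$, which leaves $J$ unchanged. We find that $\rho''/(1-\rho'')$ is admissible. Hence $\rho_n\le\rho''$. Letting $\rho''\downarrow\rho$ completes the proof. ∎

**Remark.** The threshold is the same for piecewise constant signals with values in $\{0,1\}$. Apart from $\alpha\equiv1$, stability was used only for the periodic signals of Proposition 9. Each of these is a weak-$*$ limit of on–off signals with the same period and mass, and the monodromy matrices converge.

## 6. Proof of Theorem 3

The classes $\mathcal D(T,\mu,L)$ grow as $\mu$ decreases. If the theorem is false, there are therefore feedbacks $K^{(j)}$ with rate at least $j$ over $\mathcal D(T,T/j,L)$.

Let $R_{2,j}\ge R_{3,j}$ be the second and third largest moduli of the eigenvalues of $A-bK^{(j)}$. Apply Section 4 with
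$$\nu_j=\max\big(R_{3,j},R_{2,j}^{1/3}\big).$$
At least $n-2\ge1$ eigenvalues of $M_j$ have modulus at most $1$. The second largest modulus is at most $\nu_j^2$.

We construct one regular block that grows exponentially, and another that supplies mass while losing little of that growth.

**Lemma 10.** *Along a subsequence, there are $\gamma>0$ and regular blocks of length at most $T_j/2$ whose matrices satisfy $\|X_j\|\ge e^{\gamma\nu_j}$.*

*Proof.* Suppose first that $\nu_j=R_{3,j}$ along a subsequence. Lemma 7 gives $m\ge3$. Take a trapezoid of height $a/k_j$, with a plateau of length $T_j/4$ and two linear ramps of length $a\nu_j/L$. It is regular, and its length is at most $T_j/2$ if $a$ is small.

For large $j$ the generator has norm at most $3$ on the ramps. Lemma 8(1) then gives, for fixed small $a$ and large $j$,
$$\|X_j\|\ge\exp\big(\nu_j(\sigma a^{1/m}T/8-6a/L)\big).$$
The coefficient of $\nu_j$ is positive for small $a$.

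Otherwise $\nu_j=R_{2,j}^{1/3}$ for large $j$. Two eigenvalues of $M_j$ then have modulus at least $\nu_j^2$. Thus $m\ge2$ and $k_j\ge\nu_j^2/C$. With $\beta$ from Lemma 8(2), the block $\beta/k_j$ is regular for large $j$. The spectral radius of its matrix tends to a number greater than $1$. Repeat it $\lfloor T_j/(2N)\rfloor$ times. ∎

**Lemma 11.** *Along a further subsequence, there is $C_*$ with the following property. For each $\delta\in(0,1/L]$ and all large $j$, some regular block has length at most $3\delta\nu_j$, mass at least $L\delta^2\nu_j$, and matrix satisfying $\|Y_j\|\ge e^{-C_*\delta\nu_j}$.*

*Proof.* Put $\kappa_j=K_jb=\operatorname{tr}A_j-\operatorname{tr}M_j$. This sequence is bounded below.

If it has a bounded subsequence, use the symmetric tent of height $L\delta$ and length $2\delta\nu_j$. Liouville's formula and $\|Y_j\|\ge|\det Y_j|^{1/n}$ give the result. We may therefore assume $\kappa_j\to+\infty$.

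**Factorization.** After passing to a subsequence, there are two cases.

*Case A: the second largest modulus of a root of $p_j$ is bounded.* As in (9), $q_j=K_j/\kappa_j$ is monic of degree $n-1$ and has bounded coefficients.

*Case B: that modulus tends to infinity.* Write $p_j=(s^2+u_js+v_j)\pi_j$, where $\pi_j$ is real and monic, with all roots in the closed unit disc. Then $u_j,v_j>0$ and $u_j=\kappa_j+O(1)$. If $\lambda$ is a root of smaller modulus of the quadratic factor, then for large $j$
$$|\lambda|/2\le v_j/u_j\le|\lambda|^2\le\nu_j^4 .$$
The middle inequality follows by considering real and nonreal roots separately.

Thus $K_j/v_j=\pi_j+o(1)$ coefficientwise. By Rouché's theorem, $K_j$ has exactly $n-2$ roots in $|s|<2$. Let $q_j$ be the monic polynomial with these roots. It is real, has bounded coefficients, and
$$K_j(s)=\kappa_j(s+\ell_j)q_j(s)$$
for some real $\ell_j$. Evaluation at $s=3$ shows that $3+\ell_j$ lies between two positive constant multiples of $v_j/u_j$. Hence $\ell_j\to+\infty$ and $\ell_j\le C\nu_j^4$.

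**Coordinates.** Put $\xi=(x_1,\dots,x_{\deg q_j})$ and $y=q_j(d/dt)x_1$. The vector $\xi$ has at least one component because $n\ge3$. In Case B also put $z=\dot y$. Then $(\xi,y)$, respectively $(\xi,y,z)$, are linear coordinates, and the coordinate change and its inverse are uniformly bounded.

Write $g=\kappa_j\alpha$ and $\ell=\ell_j$. We have $|\dot\xi|\le C(|\xi|+|y|)$ and
$$\text{A: }\ \dot y=-gy+f;\qquad\qquad
\text{B: }\ \dot y=z,\quad\dot z=-g(z+\ell y)+f,$$
where $|f|\le C|x|$.

**The block.** Let $g_0\ge1$ be a constant to be chosen. Take $j$ so large that $\kappa_jL\delta>g_0$ and, in Case B, $2\ell>g_0$.

Let $\alpha$ rise from $0$ to $L\delta$ and then descend symmetrically. While it rises, take $\dot\alpha=L/\nu_j$, with one exception: in Case B, take $\dot\alpha=\min(L/\nu_j,\alpha)$ when $g_0\le g\le2\ell$. The exception adds at most $\log(2\ell)=O(\log\nu_j)$ to the rise time. The claims about regularity, length and mass follow.

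**The central interval $I=\{g\ge g_0\}$.** In Case A put $Q=y^2$. In Case B put
$$h=\min(g,2\ell),\qquad Q=(z+hy)^2+z^2+2h\ell y^2 .$$
On $I$ we have $g_0\le h\le 2\ell$ and $|\dot h|\le h$ almost everywhere. Direct estimates give
$$y^2+z^2\le Q\le6(z^2+h\ell y^2),\qquad |h\,\partial_hQ|\le2Q,\qquad|\partial_zQ|\le4\sqrt Q .$$
With $h$ frozen, $g=h$ and $f=0$, the derivative of $Q$ is exactly $-2h(z^2+h\ell y^2)$. If $g>h$, then $h=2\ell$ and $\partial_zQ=4(z+\ell y)$. The additional term is then $-4(g-h)(z+\ell y)^2\le0$.

Consequently, in both cases,
$$\dot Q\le-\frac{g_0}3Q+C_0(Q+|\xi|^2),\qquad
\frac d{dt}|\xi|^2\ge-C_0(Q+|\xi|^2),$$
with $C_0\geq1$ independent of $j$, $\delta$ and $g_0$. Choose $g_0=12C_0$. Then
$$\frac d{dt}(Q-|\xi|^2)\le-2C_0(Q-|\xi|^2).$$
Start at the left endpoint of $I$ with $Q=0$ and $|\xi|=1$. Then $Q\le|\xi|^2$ throughout $I$, and $|\xi|\ge e^{-C_0|I|}$ at the right endpoint. So the transition matrix across $I$ has norm at least $C^{-1}e^{-C_0|I|}$.

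**The two outer intervals.** On each of them, $g$ is monotone and $0\le g\le g_0$. In Case A the generator is bounded. In Case B, the function $E=|\xi|^2+(1+g\ell)y^2+z^2$ satisfies
$$|\dot E|\le\Big(C+\Big|\frac d{dt}\log(1+g\ell)\Big|\Big)E.$$
In both cases, the inverse of the transition matrix across an outer interval of length $t$ therefore has norm at most $C\nu_j^4e^{Ct}$.

Combining the three intervals gives $\|Y_j\|\ge C^{-1}\nu_j^{-8}e^{-C\delta\nu_j}$, with $C$ independent of $\delta$. Take $C_*=C+1$. ∎

To finish the proof of Theorem 3, choose $\delta\le\min(1/L,T/9)$ with $C_*\delta<\gamma/2$. For large $j$, the blocks of Lemmas 10 and 11 have total length at most $T_j-6$ and total mass at least $\nu_jT/j$. Proposition 9 gives
$$e^{\gamma\nu_j/2}\le n\nu_j^{4n^2+6},$$
which is impossible as $\nu_j\to\infty$. ∎

## 7. End of the proof of Theorem 2

With several inputs the system may decouple, so we use a different argument. It rests on the following fact: a decaying exponential polynomial of bounded order cannot vary arbitrarily slowly on the logarithmic time scale.

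**Lemma 12.** *Let $u(t)=fe^{tM}x$, where $M$ is a real Hurwitz $n\times n$ matrix, $f$ and $x$ are real, and $u(0)=1$. Then*
$$\sup_{t>0}t|u'(t)|\ge\Big(\frac{\log2}{10n}\Big)^2 .$$

*Proof.* Call the supremum $\epsilon$. We may assume $\epsilon\le1/2$. The function
$$G(s)=2+\int_0^\infty e^{-st}u'(t)\,dt$$
is real rational, with at most $n$ zeros and $n$ poles. It satisfies $G(0)=1$, $G(+\infty)=2$, and $|sG'(s)|\le\epsilon$ for $s>0$.

Let $s_0\ge0$ be the last point at which $G=1$. On $(s_0,\infty)$, the real function $H=sG'/G$ satisfies $|H|\le\epsilon$. In particular, $|H|=\operatorname{dist}(H,\mathbb Z)$ there. Also
$$H(s)=\sum_\zeta\pm\frac s{s-\zeta},$$
where $\zeta$ runs over the zeros and poles of $G$, with multiplicity.

Put $v_\zeta(s)=\min(s/|\zeta|,|\zeta|/s)$. The distance from $\operatorname{Re}\frac{s}{s-\zeta}$ to $\mathbb Z$ is at most
$$\min\Big(\frac12,\frac{v_\zeta}{1-v_\zeta}\Big)\le\frac32v_\zeta.$$
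Hence, on $(s_0,\infty)$,
$$|H|\le\min\Big(\epsilon,\frac32\sum_\zeta v_\zeta\Big)\le\sum_\zeta\sqrt{3\epsilon v_\zeta/2}.$$
Since $\int_0^\infty\sqrt{v_\zeta}\,ds/s=4$, we conclude that
$$\log2=\int_{s_0}^\infty H\,\frac{ds}s\le8n\sqrt{3\epsilon/2}\le10n\sqrt\epsilon. \qquad∎$$

Suppose that $\operatorname{rank}B<n$, that $\rho=\mu/T\le1/4$, and that pole shifting holds. Choose $\tau>0$ with
$$\tau+\frac{\tau}{4\rho}\le\frac T4,\qquad \frac{\tau}{4\rho}\operatorname{spr}A\le\delta_n .$$
Choose $r$ with $e^{r\tau}\ge4$ and $K$ with $\operatorname{rc}(K)\ge r$. Put $M=A-BK$, which is Hurwitz.

For $0<t\le\tau$ and $0\le s\le t/(4\rho)$, the matrix $e^{sA}e^{tM}$ comes from an on–off piece of length at most $T/4$ and mean at least $2\rho$. Any periodic concatenation of such pieces lies in $\mathcal G(T,\mu)$, because each window of length $T$ contains complete pieces of total length at least $T/2$.

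Thus every product of the matrices $X=e^{rt}e^{sA}e^{tM}$ has spectral radius at most $1$. By (3), the supremum
$$|x|_*=\sup2^{-N}|X_N\cdots X_1x|$$
over all such products, including the empty one, defines a norm. In this norm,
$$\|e^{sA}e^{tM}\|_*\le2e^{-rt}$$
for $s,t$ as above. Lemma 6, applied to $tA/(4\rho)$, yields
$$t\|Ae^{tM}\|_*\le8C_n\rho\,e^{-rt}\qquad(0<t\le\tau).$$
For $t=N\tau+t'$, with $N\ge1$ and $0\le t'<\tau$, factor $Ae^{tM}=(Ae^{\tau M})e^{(N-1)\tau M}e^{t'M}$. This gives
$$t\|Ae^{tM}\|_*\le8C_n\rho\,(N+1)(2e^{-r\tau})^N\le8C_n\rho.$$

Since $\operatorname{rank}B<n$, there are a functional $f$ and a vector $x$ with $fB=0$ and $\|f\|_*=|x|_*=fx=1$. Then $fM=fA$. So $u(t)=fe^{tM}x$ satisfies $t|u'(t)|\le8C_n\rho$ for all $t>0$. Lemma 12 now proves Theorem 2 with
$$\varepsilon_n=\min\Big\{\frac14,\ \frac1{8C_n}\Big(\frac{\log2}{10n}\Big)^2\Big\}. \qquad∎$$

## 8. Proof of Theorem 4

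Take $K^0$ from Lemma 5. Choose $k$ so large that
$$\eta=\mathbb P(a\ge1/k)-(d-1)\,\mathbb P(0<a<1/k)>0.$$
Define $\varphi$ to be $0$ at $0$, to be $d-1$ on $(0,1/k)$, and to be $-1$ on $[1/k,1]$. Then $\mathbb E\varphi(a)=-\eta$.

Choose $K$ with $K_\nu=kK^0$. In the coordinates $D_\nu x$ and the original time, the generator is $\nu(A_\nu-k\alpha BK^0)$. Let $\Psi_\nu$ be its fundamental matrix. We claim that every measurable $\alpha:[0,1]\to[0,1]$ satisfies
$$\limsup_{\nu\to\infty}\frac1\nu\log\|\Psi_\nu(1)\|\le\int_0^1\varphi(\alpha(t))\,dt. \tag{13}$$

Fix $\epsilon,\epsilon'>0$. Since $J$ is nilpotent, there is a second norm in which $\Lambda(J)\le\epsilon$. Choose a finite union of intervals $E$ whose symmetric difference with $\{\alpha=0\}$ has measure less than $\epsilon'$. Estimate solutions in the second norm on $E$, and in the norm of Lemma 5 elsewhere.

The finitely many changes of norm cost a factor independent of $\nu$. So the left side of (13) is at most
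$$\int_0^1\varphi(\alpha)+\epsilon+C_\epsilon\epsilon'.$$
Let $\epsilon'\to0$ and then $\epsilon\to0$ to obtain (13).

The random variables $\nu^{-1}\log\|\Psi_\nu(1)\|$, $\nu\ge1$, are uniformly bounded. Fatou's lemma, (13) and stationarity give
$$\limsup_{\nu\to\infty}\frac1\nu\,\mathbb E\log\|\Psi_\nu(1)\|\le-\eta .$$

By the Furstenberg–Kesten theorem [8], the top Lyapunov exponent exists almost surely, and its expectation is at most $\mathbb E\log\|\Psi_\nu(1)\|$. The exponent is invariant under the semiflow, hence almost surely constant. For large $\nu$ it is therefore at most $-\eta\nu/2$, which tends to $-\infty$. ∎
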